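\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\N{\mathcal N}
\def\B{\mathfrak B}
\def\pmod #1{\ ({\rm mod}\ #1)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Shifted primes with the same exponent pattern]{Bounded gaps between primes whose shifts have the same exponent pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a\neq0$ and $m\geq1$ be integers. We show that, for a suitable $r$, there are infinitely many sets of primes $p_1<\cdots<p_{m+1}$ with
$$
p_{m+1}-p_1=O_a(e^{200m^2})
$$
for which every $p_j+a$ is a product of exactly $r$ distinct primes. In particular, the equation $\tau(p-1)=\tau(q-1)$ has infinitely many solutions in distinct primes with bounded difference. We also prove a version for polynomial values at primes.
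\end{abstract}
\maketitle

\section{Introduction}

Let $\tau(n)$ be the number of divisors of $n$, and let $\Omega(n)$ and $\omega(n)$ count its prime factors with and without multiplicity. Erd\H os and Mirsky \cite{EM} asked whether
\begin{equation}\label{em}
\tau(n)=\tau(n+1)
\end{equation}
holds infinitely often. Heath-Brown \cite{H1} proved that it does, and treated $\Omega$ as well. Schlage-Puchta \cite{S} settled the case of $\omega$. All three functions are determined by the \emph{exponent pattern} of $n$, which is the multiset of exponents in its prime factorization. Goldston, Graham, Pintz and Y\i ld\i r\i m \cite{GGPY} showed that $n$ and $n+1$ share their exponent pattern infinitely often.

The theorems of Zhang \cite{Z} and of Maynard \cite{M} and Tao on bounded gaps make it natural to ask the same question for shifted primes. Is there a constant $H$ such that
\begin{equation}\label{sp}
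\tau(p-1)=\tau(q-1),\qquad 0<q-p\leq H
\end{equation}
has infinitely many solutions in primes? The proofs for (\ref{em}) multiply the values of linear forms by suitable constants, and this cannot be done to primes.

The closest results that we know are inequalities. Pollack and Thompson \cite{PT} found arbitrarily long runs of consecutive primes on which $\tau(p-1)$, or $\omega(p-1)$, is strictly monotone. Li and Pan \cite{LP} found bounded clusters of $m+1$ primes with
\begin{equation}\label{lp}
\Omega(p+2)\leq\frac{16m}{\log2}+O(\log 2m).
\end{equation}
Here there are many more possible values than primes, so no equality follows. For one prime at a time, recent work determines the parity of $\Omega(p-1)$ \cite{O} and gives a local law for $\Omega(p+2)$ \cite[Corollary 11]{Hu}, but these statements do not compare two nearby primes. Since $\Omega(p-1)$ has standard deviation about $\sqrt{\log\log p}$, a direct use of the pigeonhole principle gives $\Omega(p-1)=\Omega(q-1)$ only with $q-p\ll\log p\sqrt{\log\log p}$.

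We answer the question affirmatively, for any number of primes and for the whole exponent pattern.

\begin{theorem}\label{mt}
Let $F\in\Z[X]$ be non-constant, with positive leading coefficient, no repeated root and $F(0)\neq0$. Let $\kappa$ be the number of its irreducible factors in $\Q[X]$. There is a constant $C=C(F)$ with the following property. For every $m\geq1$ and $u\geq Cm^2$, there are an integer $r\in[u,u+Cm]$ and infinitely many sets of primes $p_1<\cdots<p_{m+1}$ such that
$$
p_{m+1}-p_1\leq Ce^{200\kappa m^2}
$$
and
$$
\Omega(F(p_1))=\cdots=\Omega(F(p_{m+1}))=r.
$$
If every irreducible factor of $F$ has degree at most $2$, we may also require the numbers $F(p_j)$ to have the same exponent pattern. If $F(X)=X+a$, we may require them to be square-free.
\end{theorem}

The case $F(X)=X-1$, $m=1$ gives (\ref{sp}), together with the same statement for $\omega$ and $\Omega$. The case $F(X)=X^2-1$ gives bounded clusters of primes for which the orders of the groups ${\rm PSL}_2(\mathbb F_p)$ have a common exponent pattern.

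As in \cite{LP}, we sieve the numbers $F(n+h_j)$ together with the $k$ candidates $n+h_j$, and we attach a penalty to each prime that is detected. The penalty in \cite{LP} is a multiple of the divisor function, a device used earlier by Heath-Brown \cite{H2}. It confines $\Omega$ to a range of length comparable with $\log k$, which is also the order of the number of primes found. We use instead the squared distance of $\Omega$ from its mean, as in Tur\'an's proof of the Hardy--Ramanujan theorem. Under the sieve weights, and conditionally on $n+h_j$ being prime, the variance turns out to be about $\kappa\log k$. So $\gg\log k$ primes have to share $O(\sqrt{\log k})$ values. Moments of the number of prime factors under high-dimensional Selberg weights, without a primality condition, were used by Tao and Ter\"av\"ainen \cite{TT} and by Lau \cite{L}.

In what follows, $p$ and $q$ are primes, $\mu$ and $\phi$ are the functions of M\"obius and Euler, and $\theta(n)$ equals $\log n$ if $n$ is prime and $0$ otherwise. We write $g$ for the degree of $F$ and $\rho(p)$ for the number of its roots modulo $p$.

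\section{The Maynard sieve method involving the number of prime factors}

Fix $k\geq2$ and integers $h_1,\ldots,h_k$ such that no two of the polynomials
$$
P_j(X)=X+h_j,\qquad P_{k+j}(X)=F(X+h_j)\qquad(1\leq j\leq k)
$$
have a common complex root. Fix also a positive integer $W_0$. For large $x$, put
$$
w=\log\log\log x,\qquad W=W_0\prod_{p\leq w}p .
$$
The prime factors of $W$ are then exactly the primes up to $w$. Let $b$ be an integer with $(b+h_j,W)=1$ for all $j$, and let
$$
\N=\{x\leq n<2x:\ n\equiv b\pmod W\}.
$$
With $\epsilon=10^{-4}$, set
$$
R=x^{1/4-3\epsilon},\qquad Q=x^{\epsilon/k},\qquad Y=x^{\epsilon},\qquad L=\kappa\log k .
$$
Let $(R_j,\rho_j,\kappa_j)$ be $(R,1,1)$ for $j\leq k$, and $(Q,\rho,\kappa)$ for $j>k$.

Let $G$ be a real smooth function with compact support in the interior of the simplex
$$
\Delta_k=\{(t_1,\ldots,t_k):\ t_j\geq0,\ t_1+\cdots+t_k\leq1\},
$$
and write
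$$
I=\int G^2\,dt_1\cdots dt_k,\qquad J_l=\int\bigg(\int G\,dt_l\bigg)^2\prod_{j\neq l}dt_j .
$$
Take a smooth compactly supported function $f$ on $\R^k$ such that
$$
f(t_1,\ldots,t_k)=\int_{t_1}^\infty\!\!\cdots\int_{t_k}^\infty G\qquad\text{whenever all }t_j\geq0 .
$$
On $[0,\infty)^k$ it vanishes outside $\Delta_k$. Fix once and for all a real smooth compactly supported function $\psi$ on $\R$ with $\psi(0)=1$ and $\psi(t)=0$ for $t\geq1$. Our sieve weight is
$$
\nu(n)=\bigg(\sum_{\substack{d_j\mid P_j(n)\\ (d_j,W)=1}}\lambda_{d_1,\ldots,d_{2k}}\bigg)^2,
$$
where
$$
\lambda_{d_1,\ldots,d_{2k}}=f\bigg(\frac{\log d_1}{\log R},\ldots,\frac{\log d_k}{\log R}\bigg)\prod_{j=k+1}^{2k}\psi\bigg(\frac{\log d_j}{\log Q}\bigg)\prod_{j=1}^{2k}\mu(d_j).
$$
Finally, for $1\leq l\leq k$, let
$$
\omega_l(n)=\#\{p:\ w<p\leq Y,\ p\mid F(n+h_l)\}.
$$

The notation $o(1)$ refers to $x\to\infty$. Implied constants may depend on all the fixed data, except that those marked with a subscript $F$ depend on $F$ alone.

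\begin{theorem}\label{tt}
There are a constant $C_1$, depending only on $F$, and a quantity $\B=\B(x)\geq x(\log x)^{-O(1)}$ such that, for $1\leq l\leq k$ and uniformly in $b$,
\begin{align}
\sum_{n\in\N}\nu(n)&=(I+o(1))\B,\label{s0}\\
\sum_{n\in\N}\theta(n+h_l)\nu(n)&=(J_l+o(1))\B\log R,\label{s1}\\
\sum_{n\in\N}\theta(n+h_l)(\omega_l(n)-L)^2\nu(n)&\leq\big((L+C_1)J_l+o(1)\big)\B\log R,\label{s2}\\
\sum_{w<p\leq Y}\ \sum_{\substack{n\in\N\\ p^2\mid F(n+h_l)}}\nu(n)&=o(\B).\label{s3}
\end{align}
\end{theorem}

\begin{proof}
We evaluate the sums by the Fourier method of \cite[Lemma 4.1]{P}. As $w\to\infty$, we may assume that no prime $p>w$ divides the leading coefficient or the discriminant of $F$, or the resultant of two of the $P_j$. Modulo such a prime, $P_j$ has $\rho_j(p)$ roots, all simple, and different $P_j$ have no root in common.

We begin with (\ref{s1}) and (\ref{s2}). Let $e$ be a product of at most two distinct primes from $(w,Y]$, and put
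$$
S(e)=\sum_{\substack{n\in\N\\ e\mid P_{k+l}(n)}}\theta(n+h_l)\nu(n).
$$
Expand the square in $\nu(n)$ as a sum over $\vec d$ and $\vec d'$. Since $n+h_l$ is a prime larger than $R$, only terms with $d_l=d_l'=1$ occur. Write $c_j=[d_j,d_j']$ for $j\neq k+l$, and $c_{k+l}=[d_{k+l},d'_{k+l},e]$. The conditions $c_j\mid P_j(n)$ are inconsistent unless the $c_j$ are pairwise coprime. If they are coprime, these conditions and $n\equiv b\pmod W$ say that $n+h_l$ lies in one of $\prod_j\prod_{p\mid c_j}\rho_j(p)$ reduced classes modulo $Wc$, where
$$
c=c_1\cdots c_{2k}\leq R^2Q^{2k}Y^2=x^{1/2-2\epsilon}.
$$
A given $c$ arises from at most $\tau(c)^{O(1)}$ choices of $\vec d$, $\vec d'$, $e$ and the class. We use the Bombieri--Vinogradov theorem in its standard weighted form
$$
\sum_{c\leq x^{1/2-\epsilon}}\tau(c)^{A}\max_{(a,c)=1}\bigg|\sum_{\substack{x\leq n<2x\\ n\equiv a\pmod c}}\theta(n)-\frac{x}{\phi(c)}\bigg|\ll\frac{x}{(\log x)^{A}},
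$$
valid for every fixed $A>0$. It gives
\begin{equation}\label{bv}
S(e)=\frac{x}{\phi(W)}\sideset{}{'}\sum_{\vec d,\vec d'}\lambda_{\vec d}\,\lambda_{\vec d'}\prod_{j\neq l}\prod_{p\mid c_j}\frac{\rho_j(p)}{p-1}+\mathcal R(e),
\end{equation}
with $\sum_e|\mathcal R(e)|\ll x(\log x)^{-A}$. The dash means that $c_l=1$ and that $W,c_1,\ldots,c_{2k}$ are pairwise coprime.

Put $s_j=1+iu_j$ and $s_j'=1+iu_j'$. By Fourier inversion, there are Schwartz functions $\eta_0$ and $\eta_1$ with
$$
f(\vec t)=\int_{\R^k}\eta_0(u_1,\ldots,u_k)\exp\bigg(-\sum_{j\leq k}s_jt_j\bigg)du_1\cdots du_k
$$
and
$$
\psi(t)=\int_\R\eta_1(v)\exp(-(1+iv)t)\,dv .
$$
Let $\eta(\vec u)=\eta_0(u_1,\ldots,u_k)\prod_{j>k}\eta_1(u_j)$, and write
$$
z_j=\frac{s_j}{\log R_j},\qquad z_j'=\frac{s_j'}{\log R_j},\qquad A_j(p)=(1-p^{-z_j})(1-p^{-z_j'}).
$$
When the integrals are inserted in (\ref{bv}), the sum over $\vec d,\vec d'$ becomes an absolutely convergent Euler product over $p>w$. Its factor at $p\nmid e$ is
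$$
E_p=1-\sum_{j\neq l}\frac{\rho_j(p)}{p-1}\big(p^{-z_j}+p^{-z_j'}-p^{-z_j-z_j'}\big).
$$
A prime $p\mid e$ can occur only in $d_{k+l}$ and $d'_{k+l}$, so its factor is $\rho(p)A_{k+l}(p)/(p-1)$. Since $E_p=1+O(1/p)$, we may define
$$
E=\prod_{p>w}E_p,\qquad \beta_p=\frac{\rho(p)A_{k+l}(p)}{(p-1)E_p}.
$$
Then
\begin{equation}\label{se}
S(e)=\frac{x}{\phi(W)}\iint\eta(\vec u)\eta(\vec u')\,E\prod_{p\mid e}\beta_p\;d\vec u\,d\vec u'+\mathcal R(e).
\end{equation}
We have $E\ll(\log x)^{O(1)}$ and $\sum_{w<p\leq Y}|\beta_p|\ll\log\log x$. Hence, even after summing over $e$, the integrals may be restricted to $|u_j|,|u_j'|\leq\sqrt{\log x}$ at a cost of $O(x(\log x)^{-A})$.

We next evaluate $E$ in this range. Let
$$
Z_j(z)=\prod_{p>w}\big(1-\rho_j(p)p^{-1-z}\big).
$$
Comparing Euler factors, which agree up to $1+O(p^{-2})$, we get
$$
E=(1+o(1))\prod_{j\neq l}\frac{Z_j(z_j)Z_j(z_j')}{Z_j(z_j+z_j')}.
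$$
For each irreducible factor of $F$, let $K$ be the field generated by one of its roots. For $p>w$, the number $\rho(p)$ counts the prime ideals of degree one above $p$ in these $\kappa$ fields. Each Dedekind zeta function $\zeta_K$ has a simple pole at $1$. So, for $j>k$, $\Re z>0$ and $z\ll(\log x)^{-1/2}$,
$$
Z_j(z)=(1+o(1))\prod_K\bigg(\zeta_K(1+z)\prod_{\mathfrak p\mid W}\big(1-({\rm N}\mathfrak p)^{-1-z}\big)\bigg)^{-1}=(1+o(1))Vz^\kappa,
$$
where
$$
V=\prod_K\bigg({\rm Res}_{s=1}\zeta_K(s)\prod_{\mathfrak p\mid W}\big(1-({\rm N}\mathfrak p)^{-1}\big)\bigg)^{-1}\gg1 .
$$
In the same way $Z_j(z)=(1+o(1))zW/\phi(W)$ for $j\leq k$. Therefore
\begin{equation}\label{ee}
E=(1+o(1))\bigg(\frac{W}{\phi(W)\log R}\bigg)^{k-1}\bigg(\frac{V}{(\log Q)^\kappa}\bigg)^{k}\prod_{j\neq l}\bigg(\frac{s_js_j'}{s_j+s_j'}\bigg)^{\kappa_j}.
\end{equation}

The integral of the last product splits into one factor for $f$ and $k$ factors for $\psi$. Differentiate the Fourier representations and use
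$$
\frac1{(s+s')^{v}}=\int_0^\infty\frac{t^{v-1}}{(v-1)!}\exp(-(s+s')t)\,dt\qquad(v=1,2,\ldots).
$$
This yields
\begin{equation}\label{fj}
\iint\eta_0(\vec u)\eta_0(\vec u')\prod_{j\leq k,\ j\neq l}\frac{s_js_j'}{s_j+s_j'}\,d\vec u\,d\vec u'=J_l
\end{equation}
and, with $s=1+iv$ and $s'=1+iv'$,
\begin{equation}\label{ga}
\iint\eta_1(v)\eta_1(v')\bigg(\frac{ss'}{s+s'}\bigg)^\kappa dv\,dv'=\int_0^\infty\frac{\psi^{(\kappa)}(t)^2\,t^{\kappa-1}}{(\kappa-1)!}\,dt=:\gamma .
\end{equation}
The number $\gamma$ depends only on $\kappa$. It is positive, because $\psi$ is not a polynomial on $[0,\infty)$. Define
$$
\B=\frac xW\bigg(\frac{W}{\phi(W)\log R}\bigg)^{k}\bigg(\frac{\gamma V}{(\log Q)^\kappa}\bigg)^{k}.
$$
By the rapid decay of $\eta$, the term $o(1)$ in (\ref{ee}) contributes $o(\B\log R)$ to $S(1)$, and the range of integration may be completed again. This proves (\ref{s1}).

For (\ref{s2}), write
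$$
(\omega_l-L)^2=\omega_l(\omega_l-1)+(1-2L)\omega_l+L^2 .
$$
The left side of (\ref{s2}) is thus
$$
\sum_{p\neq q}S(pq)+(1-2L)\sum_pS(p)+L^2S(1),
$$
where $p$ and $q$ run over $(w,Y]$ and the pairs are ordered. By (\ref{se}), it is given by the same integral as $S(1)$, with the additional factor
\begin{equation}\label{var}
(\Lambda-L)^2+\Lambda-\sum_{w<p\leq Y}\beta_p^2,\qquad\text{where}\quad\Lambda=\sum_{w<p\leq Y}\beta_p .
\end{equation}
Here $\sum|\beta_p|^2\ll1/w$ and $\Lambda=\Lambda_0+O(1/w)$, with
$$
\Lambda_0=\sum_{w<p\leq Y}\frac{\rho(p)A_{k+l}(p)}p .
$$
Among the variables of integration, $\Lambda_0$ involves only $s=s_{k+l}$ and $s'=s'_{k+l}$. This is what makes $C_1$ independent of $G$ and $k$.

For $p\leq Q$ we have $|A_{k+l}(p)|\leq|ss'|\log p/\log Q$, so these primes contribute $O_F(|ss'|)$ to $\Lambda_0$. For $p>Q$ we have $|A_{k+l}(p)-1|\leq3p^{-1/\log Q}$, and $\sum_{p>Q}p^{-1-1/\log Q}$ is bounded by an absolute constant. By the prime ideal theorem,
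$$
\sum_{Q<p\leq Y}\frac{\rho(p)}p=\kappa\log\frac{\log Y}{\log Q}+o(1)=L+o(1).
$$
Hence, for large $x$ and all $s,s'$ with real part $1$,
\begin{equation}\label{la}
\Lambda_0=L+O_F(|ss'|).
\end{equation}
We may therefore replace (\ref{var}) by $(\Lambda_0-L)^2+\Lambda_0$, with a total error $o(\B\log R)$. After (\ref{ee}) is inserted, the integral splits as before. The factor (\ref{fj}) is unchanged, and so are $k-1$ of the factors (\ref{ga}). By (\ref{la}), the remaining factor is
$$
\iint\eta_1(v)\eta_1(v')\bigg(\frac{ss'}{s+s'}\bigg)^\kappa\big((\Lambda_0-L)^2+\Lambda_0\big)\,dv\,dv'=\gamma\big(L+O_F(1)\big).
$$
This proves (\ref{s2}).

For (\ref{s0}) and (\ref{s3}), we count the integers of $[x,2x)$ in a class modulo $Wc$ as $x/(Wc)+O(1)$. The errors add up to $O(x^{1/2})$. In the main term, $\phi(W)$ and $p-1$ are replaced by $W$ and $p$, and the index $j=l$ is no longer omitted. The integral corresponding to (\ref{fj}) is then $I$, which gives (\ref{s0}). If we impose the condition $p^2\mid F(n+h_l)$, then by Hensel's lemma the Euler factor at $p$ is replaced by $\rho(p)A_{k+l}(p)/p^2$. This multiplies the integrand by $O(p^{-2})$. Taking absolute values, we see that the left side of (\ref{s3}) is
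$$
\ll\B\sum_{p>w}p^{-2}+x^{1/2}=o(\B).\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{mt}}

We first arrange that the small primes contribute the same exponent pattern to every $F(n+h_j)$.

\begin{lemma}\label{ad}
There is a positive integer $D=D(F)$, which is $1$ or $2$ if $F(X)=X+a$, with the following property. For every sufficiently large $k$ there are integers $h_1<\cdots<h_k$ such that
$$
h_k-h_1\ll_Fk(\log k)^{g+1}
$$
and no two of $P_1,\ldots,P_{2k}$ have a common root. Moreover, for each integer $t\geq0$ there is a $W_0$ such that, for all large $x$, we can choose $b$ as follows. For all $n\equiv b\pmod W$ and all $j\leq k$, we have $(n+h_j,W)=1$, and the part of $F(n+h_j)$ composed of primes up to $w$ is $D$ times a product of $t$ distinct primes not dividing $D$.
\end{lemma}

\begin{proof}
Choose $y>g+1$ larger than every prime dividing $F(0)$, the leading coefficient or the discriminant of $F$. Take it so large that $\Pi=\prod_{p\leq y}p$ exceeds twice the modulus of every root of $F$. Choose $h_0$ coprime to $\Pi$ with $F(h_0)>0$, and let $D$ be the part of $F(h_0)$ composed of primes up to $y$. If $F(X)=X+a$, we choose $h_0$ so that $h_0+a$ is divisible neither by $4$ nor by an odd prime up to $y$. In that case $D\leq2$. For every $h\equiv h_0\pmod{D\Pi}$, the part of $F(h)$ composed of primes up to $y$ is $D$.

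Let $z=(g+1)k>y$. The integers $h\equiv h_0\pmod{D\Pi}$ for which $hF(h)$ has no prime factor in $(y,z]$ form a periodic set of density at least
$$
\frac1{D\Pi}\prod_{y<p\leq z}\bigg(1-\frac{g+1}p\bigg)\gg_F(\log k)^{-g-1}.
$$
So some interval of length $O_F(k(\log k)^{g+1})$ contains $k$ of them, say $h_1,\ldots,h_k$. Their differences are non-zero multiples of $\Pi$, and $F(0)\neq0$. Hence no two of the $P_j$ have a common root.

There are infinitely many primes modulo which $F$ has a root. Select $kt$ of them, all larger than $z$ and dividing no resultant of two of the $P_j$, and assign $t$ of them to each $j\leq k$. Let $W_0$ be $D$ times the product of the selected primes. We define $b$ by the Chinese remainder theorem. First, take $b\equiv0$ modulo $D\prod_{p\leq z}p$. Next, if $q$ is assigned to $j$, take $b$ modulo $q^2$ so that $q$ divides $F(b+h_j)$ exactly once. This is possible because the roots modulo $q$ are simple, and $q$ then divides no other $P_i(b)$. Finally, for every other prime $p\in(z,w]$, let $b$ avoid the roots of $P_1\cdots P_{2k}$ modulo $p$, of which there are at most $z$.
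\end{proof}

Large square factors are handled by a classical argument of Estermann \cite{E}, which we include for completeness.

\begin{lemma}\label{sq}
Suppose that every irreducible factor of $F$ has degree at most $2$. Then there are $O_F(x^{1-\epsilon})$ integers $n\in[x/2,3x]$ such that $q^2\mid F(n)$ for some prime $q>Y$.
\end{lemma}

\begin{proof}
For large $x$, the prime $q$ divides no resultant of two irreducible factors of $F$. So $q^2\mid F_1(n)$ for a single irreducible factor $F_1\in\Z[X]$, which we take with positive leading coefficient. The primes $q\leq x^{2/3}$ account for
$$
\ll_F\sum_{Y<q\leq x^{2/3}}\bigg(\frac x{q^2}+1\bigg)\ll x^{1-\epsilon}
$$
values of $n$.

If $q>x^{2/3}$, then $F_1=a_2X^2+a_1X+a_0$ must be quadratic, and $F_1(n)=cq^2$ with $0<c\ll_Fx^{2/3}$. Put $v=2a_2n+a_1>0$ and $N=4a_2c$, and let $\delta\neq0$ be the discriminant of $F_1$. Then
$$
v^2-Nq^2=\delta .
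$$
If $N$ is a square, this has $O_F(1)$ solutions. Otherwise, consider two distinct positive solutions $(v,q)$ that are congruent modulo $\delta$. The quotient of the two numbers $v+q\sqrt N$ is a unit of norm $1$ in $\Z[\sqrt N]$, so the larger is at least twice the smaller. As $1\leq v+q\sqrt N\ll_Fx$, there are $O_F(\log x)$ solutions for each $c$. The total is $O_F(x^{2/3}\log x)$.
\end{proof}

Let $k_0$ be a sufficiently large constant depending only on $F$, and put
\begin{equation}\label{kk}
k=\big\lceil k_0\exp(194\kappa m^2)\big\rceil,\qquad B=\sqrt{3L}.
\end{equation}
Then $L=O_F(m^2)$ and $B=O_F(m)$. Take $h_1,\ldots,h_k$ from Lemma \ref{ad}. If $C$ is large enough, we have
$$
h_k-h_1\leq Ce^{200\kappa m^2}.
$$
For large $C$ we may also choose an integer $t\geq0$ such that the number
$$
M=\Omega(D)+t+L
$$
satisfies
\begin{equation}\label{mm}
u\leq M-B<M+B\leq u+Cm.
\end{equation}
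Take $W_0$ and $b$ from Lemma \ref{ad} for this $t$.

Maynard \cite[Proposition 4.3]{M} proved that, for all large $k$, the supremum of $(J_1+\cdots+J_k)/I$ over functions supported on $\Delta_k$ exceeds $\log k-2\log\log k-2$. The functionals $I$ and $J_l$ are continuous on $L^2(\Delta_k)$. So we can choose $G$ as in Section 2, with $I>0$ and
\begin{equation}\label{mk}
J_1+\cdots+J_k\geq0.999\,I\log k .
\end{equation}

Call $n\in\N$ \emph{bad} if $p^2\mid F(n+h_l)$ for some $l$ and some $p\in(w,Y]$. When all irreducible factors of $F$ have degree at most $2$, also call $n$ bad if this happens for some $p>Y$. The other $n\in\N$ are \emph{good}. The divisor bound gives $\nu(n)\ll x^{\epsilon/2}$. Hence, by (\ref{s3}) and Lemma \ref{sq},
\begin{equation}\label{bad}
\sum_{n\text{ bad}}\nu(n)=o(\B).
\end{equation}

Let
$$
\Psi(r)=\max\bigg(0,\ 1-\frac{(r-M)^2}{B^2}\bigg).
$$
This function is unimodal, with maximum $1$ and integral $4B/3$. Therefore, as $k_0$ is large,
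\begin{equation}\label{ps}
\sum_{r\in\Z}\Psi(r)\leq\frac{4B}3+1\leq2.31\sqrt L .
\end{equation}
We claim that
$$
T=\sum_{n\text{ good}}\bigg(\sum_{l=1}^k\theta(n+h_l)\Psi\big(\Omega(F(n+h_l))\big)-2.31\,m\sqrt L\,\log(3x)\bigg)\nu(n)
$$
is positive for all large $x$.

The number $F(n+h_l)$ has at most $g/\epsilon+1$ prime factors above $Y$, counted with multiplicity. For good $n$, Lemma \ref{ad} therefore gives
$$
\Omega(F(n+h_l))-M=\omega_l(n)-L+O_F(1).
$$
So there is a constant $C_2$, depending only on $F$, such that
\begin{equation}\label{low}
\Psi\big(\Omega(F(n+h_l))\big)\geq1-\frac{1.001(\omega_l(n)-L)^2+C_2}{3L}
\end{equation}
for all good $n$. Insert (\ref{low}) in $T$. The right side of (\ref{low}) is at most $1$ for every $n$. By (\ref{bad}), extending the resulting sum to all of $\N$ thus increases it by at most $o(\B\log x)$. Theorem \ref{tt} now shows that
$$
\frac{T}{\B\log x}\geq0.2497\bigg(1-\frac{1.001(L+C_1)+C_2}{3L}\bigg)\sum_{l=1}^kJ_l-2.31\,m\sqrt L\,I-o(1).
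$$
Since $C_1$ and $C_2$ do not depend on $k$, the expression in large parentheses is at least $0.666$ when $k_0$ is large. By (\ref{mk}),
$$
\frac{T}{\B\log x}\geq\Big(0.166\sqrt{\log k}-2.31\,m\sqrt\kappa\Big)I\sqrt{\log k}-o(1).
$$
We have $\log k\geq194\kappa m^2$ by (\ref{kk}), and $0.166\sqrt{194}>2.312$. The claim follows.

For every large $x$ there is thus a good $n$ whose term in $T$ is positive. Let $N_r$ be the number of $l$ for which $n+h_l$ is prime and $\Omega(F(n+h_l))=r$. Since $\theta(n+h_l)\leq\log(3x)$, it follows from (\ref{ps}) that
$$
\sum_rN_r\Psi(r)>2.31\,m\sqrt L\geq m\sum_r\Psi(r).
$$
Hence $N_r\geq m+1$ for some $r$ with $|r-M|<B$. By (\ref{mm}), this $r$ lies in $[u,u+Cm]$. There are only finitely many such integers, so one of them occurs for arbitrarily large $x$. This proves the first assertion of Theorem \ref{mt}.

Finally, suppose that all irreducible factors of $F$ have degree at most $2$. Since $n$ is good, each of the $m+1$ values $F(p_j)$ is $D$ times a product of $r-\Omega(D)$ distinct primes not dividing $D$. These values therefore have the same exponent pattern. If $F(X)=X+a$, then $D\leq2$, so they are square-free. \qed

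\begin{remark}
Theorem \ref{mt} does not say that the $p_j$ are consecutive primes. We have not been able to decide whether $\tau(p-1)=\tau(q-1)$ holds for infinitely many pairs of consecutive primes. The proof also locates $r$ only within an interval of length $O_F(m)$, and does not determine its parity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{EM} P. Erd\H os and L. Mirsky, \emph{The distribution of values of the divisor function $d(n)$}, Proc. London Math. Soc. (3) \textbf{2} (1952), 257--271.

\bibitem{E} T. Estermann, \emph{Einige S\"atze \"uber quadratfreie Zahlen}, Math. Ann. \textbf{105} (1931), 653--662.

\bibitem{GGPY} D. A. Goldston, S. W. Graham, J. Pintz and C. Y. Y\i ld\i r\i m, \emph{Small gaps between almost primes, the parity problem, and some conjectures of Erd\H os on consecutive integers}, Int. Math. Res. Not. (2011), 1439--1450.

\bibitem{H1} D. R. Heath-Brown, \emph{The divisor function at consecutive integers}, Mathematika \textbf{31} (1984), 141--149.

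\bibitem{H2} D. R. Heath-Brown, \emph{Almost-prime $k$-tuples}, Mathematika \textbf{44} (1997), 245--266.

\bibitem{Hu} S. D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, preprint, arXiv:2612.15815.

\bibitem{L} C. F. Lau, \emph{On the number of prime factors of consecutive integers}, preprint, arXiv:2604.15042.

\bibitem{LP} H. Li and H. Pan, \emph{Bounded gaps between primes of a special form}, arXiv preprint, 2014.

\bibitem{M} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{O} OpenAI, \emph{Prime predecessors with an even number of prime factors}, preprint, 2026.

\bibitem{PT} P. Pollack and L. Thompson, \emph{Arithmetic functions at consecutive shifted primes}, arXiv:1405.4444.

\bibitem{P} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art. 12.

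\bibitem{S} J.-C. Schlage-Puchta, \emph{The equation $\omega(n)=\omega(n+1)$}, Mathematika \textbf{50} (2003), 99--101.

\bibitem{TT} T. Tao and J. Ter\"av\"ainen, \emph{Quantitative correlations and some problems on prime factors of consecutive integers}, preprint, 2025.

\bibitem{Z} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. (2) \textbf{179} (2014), 1121--1174.

\end{thebibliography}
\end{document}
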